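# Measuring the CP Phase of the Top Quark Yukawa with Top Pair Acoplanarity at a Muon Collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the signed azimuthal angle between the top quarks in $\mu^+\mu^-\to t\bar t\nu\bar\nu$ measures the CP violating phase $\xi$ of the top Yukawa coupling. We derive the CP odd part of the spin-summed $W$ fusion cross section in closed form, exactly at tree level. Photon and $Z$ exchange drop out of it, and it vanishes in the effective $W$ approximation. At 10 TeV it gives a counting asymmetry of about $0.4\,\xi$. With 10 ab$^{-1}$ we project $|\xi|<1.1^\circ$ at $1\sigma$ and $2.3^\circ$ at $2\sigma$. The earlier $2\sigma$ projections are $14^\circ$ from the $t\bar th\nu\bar\nu$ rate and $4.2^\circ$ from the $t\bar t\nu\bar\nu$ rate. Unlike a rate, the asymmetry gives the sign of $\xi$, and it would establish CP violation at $5\sigma$ for $|\xi|\gtrsim5.7^\circ$. Our projections are parton-level estimates from an approximate integration of the exact formula, to which we assign a 20% uncertainty.

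## 1 Introduction

The top quark has the largest Yukawa coupling in the Standard Model (SM), but the phase of that coupling is poorly measured. We write

$$\mathcal L=-\frac{m_t}{v}\,\kappa\,h\,\bar t\,(\cos\xi+i\gamma_5\sin\xi)\,t,\qquad \tilde\kappa\equiv\kappa\sin\xi. \tag{1.1}$$

The gauge invariant completion by $\Phi^\dagger\Phi\,\bar Q_L\tilde\Phi t_R$ adds vertices with several Higgs bosons [1]. In unitary gauge these do not enter the process studied here.

Electric dipole moments constrain $\xi$ strongly, but the limits depend on the unmeasured light fermion Yukawa couplings [2]. ATLAS finds $|\xi|<43^\circ$ at 95% CL [3], and a 100 TeV proton collider is projected to reach $3^\circ$ [4].

Cassidy et al. [5] studied associated top and Higgs production at a muon collider. From rates they obtained $|\xi|<9.0^\circ$ $(14^\circ)$ at $1\sigma$ $(2\sigma)$ at 10 TeV, and $5.4^\circ$ $(8.0^\circ)$ at 30 TeV. They also proposed triple products sensitive to the sign of $\xi$, but expected $\mathcal O(1)$ errors on the asymmetries after cuts.

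The process $\mu^+\mu^-\to t\bar t\nu\bar\nu$, in which the Higgs boson is virtual, has a much larger rate. Refs. [6,7] used it to measure the CP even coupling. Urcelay, Bouzas and Larios [8] recently used its total rate to obtain $|{\rm Im}\,C_{t\varphi}|\lesssim1.2$ at $2\sigma$ at 10 TeV. With their conversion $|\tilde\kappa|=|{\rm Im}\,C_{t\varphi}|/16.4$, this is $|\xi|\lesssim4.2^\circ$, the best muon collider projection we know of. All these rate bounds on $\xi$ are quadratic and cannot identify CP violation.

In this work we show that $t\bar t\nu\bar\nu$ events carry a large effect linear in $\tilde\kappa$, even when the top spins are summed. Several ingredients are known. Atwood and Soni [9] found CP odd top *polarizations* in this process. The triple product we use was applied to $e^+e^-\to t\bar th$ and $t\bar tZ$ [10,11]. Azimuthal interference between the helicities of an exchanged weak boson was used for single top plus Higgs production [12] and for tagged forward muons [13]. To our knowledge, the spin-summed term in Eq. (2.7), the reconstruction in Sec. 3.2 and the resulting sensitivity are new.

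Section 2 derives the CP odd term and defines the asymmetry. Section 3 evaluates it within the acceptance, treats the top decays and gives the projections. We conclude in Sec. 4.

## 2 Top Pair Production at a Muon Collider

### 2.1 Kinematics and amplitude

Consider

$$\mu^-(p_1)\,\mu^+(p_2)\to\nu_\mu(k_1)\,\bar\nu_\mu(k_2)\,t(p)\,\bar t(\bar p),$$

with unpolarized beams, the $\mu^-$ along $+z$, and massless leptons and $b$ quarks. We keep the gauge invariant set of fusion diagrams, defined as those that survive when the $\mu^+$ is replaced by an $e^+$ [14]. It includes $\gamma/Z$ emission from the lepton lines. Annihilation diagrams are negligible after a missing mass cut [8].

Define

$$q_i=p_i-k_i,\quad Q_i^2=-q_i^2,\quad D_i=\frac1{Q_i^2+m_W^2},\quad P=p+\bar p,\quad M^2=P^2,\quad r=p-q_2 .$$

For any vector, let $V^\pm=V^0\pm V^3$ and $V_\perp=V_x+iV_y$. We write $\mathbf a\times\mathbf b=a_xb_y-a_yb_x$. The neutrino momentum fractions are $z_1=k_1^+/\sqrt s$ and $z_2=k_2^-/\sqrt s$, so that $|q_{i\perp}|^2=z_iQ_i^2$.

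With $\epsilon_i=q_{i\perp}/(z_i\sqrt s)$, the left-handed Weyl spinors are

$$\chi_{p_1}=s^{1/4}\binom01,\quad \chi_{p_2}=s^{1/4}\binom10,\quad \chi_{k_1}=s^{1/4}\sqrt{z_1}\binom{\epsilon_1^*}{1},\quad \chi_{k_2}=s^{1/4}\sqrt{z_2}\binom1{\epsilon_2}. \tag{2.1}$$

The lepton currents $J_1^\mu=\chi_{k_1}^\dagger\bar\sigma^\mu\chi_{p_1}$ and $J_2^\mu=\chi_{p_2}^\dagger\bar\sigma^\mu\chi_{k_2}$ obey $J_i\cdot q_i=0$ and $J_1\cdot J_2=2s\sqrt{z_1z_2}$. Up to an overall phase, the amplitude is

$$\mathcal M=\frac{g^4}{4}D_1D_2\;\bar u(p)\left[\frac{\not\!J_2\not\!r\not\!J_1P_L}{-r^2}+\not\!V+\not\!X\gamma_5+\frac{m_t\,J_1\!\cdot\!J_2}{M^2-m_h^2}\,(\kappa\cos\xi+i\tilde\kappa\gamma_5)\right]v(\bar p). \tag{2.2}$$

The first term is $b$ exchange and the last is Higgs exchange. The vectors $V$ and $X$ collect all diagrams with $\gamma^*/Z^*\to t\bar t$, and only the $Z$ contributes to $X$.

The relative sign can be checked by setting $J_i\to q_i$. The first term then contains the scalar $-m_t/2$, which cancels the SM Higgs term at large $M$.

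### 2.2 The CP odd term

The part of $|\mathcal M|^2$ linear in $\tilde\kappa$ is the interference of $\bar u\,i\gamma_5v$ with the rest of Eq. (2.2). The scalar term does not interfere once the spins are summed. For a chirality conserving structure $\Gamma$,

$$\sum_{\rm spins}\bar u\Gamma v\,(\bar u\,i\gamma_5v)^*=i\,{\rm Tr}\big[(\not\!p+m_t)\Gamma(\not\!\bar p-m_t)\gamma_5\big]=-im_t\,{\rm Tr}\big[\not\!P\,\Gamma\gamma_5\big]. \tag{2.3}$$

This vanishes for $\Gamma=\not\!V$ and is proportional to $P\cdot X$ for $\Gamma=\not\!X\gamma_5$.

To find $P\cdot X$, contract the $Z$ vertex with $P$ in each diagram. On each lepton line the two insertions leave the difference of the neutrino and left-handed muon couplings. This difference is $g\cos\theta_W$, the same as the $WWZ$ coupling. Adding the two lepton lines and the triple gauge vertex gives

$$P\cdot X\;\propto\;J_1\!\cdot\!J_2\,\big[D_2-D_1+(Q_2^2-Q_1^2)D_1D_2\big]=0. \tag{2.4}$$

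Hence only $b$ exchange contributes. The Fierz identity and Eq. (2.1) give its trace:

$${\rm Tr}\big[\not\!P\not\!J_2\not\!r\not\!J_1P_L\big]=4\,(\chi_{p_2}^\dagger P\!\cdot\!\bar\sigma\,\chi_{p_1})(\chi_{k_1}^\dagger r\!\cdot\!\bar\sigma\,\chi_{k_2})=4s\sqrt{z_1z_2}\,P_\perp^*L,$$

$$L=r_\perp+\epsilon_1r^++\epsilon_2r^-+\epsilon_1\epsilon_2r_\perp^*. \tag{2.5}$$

With three colors and the beam spin average $1/4$, the linear term is

$$\overline{|\mathcal M|^2}_{\rm odd}=\frac34\,g^8m_t^2\,\tilde\kappa\;z_1z_2s^2D_1^2D_2^2\,\frac{N}{(-r^2)(M^2-m_h^2)},\qquad N={\rm Im}(P_\perp L^*). \tag{2.6}$$

The flux factor is $1/2s$, and each neutrino has phase space $dz_i\,dQ_i^2\,d\phi_i/32\pi^3$. The top pair has phase space $\beta\,d\Omega/32\pi^2$, where $\beta^2=1-4m_t^2/M^2$. Therefore

$$\boxed{\;d\sigma_{\rm odd}=\tilde\kappa\,\sigma_0\;s\,z_1z_2\,dz_1dz_2\;d\mu_1d\mu_2\;\frac{d\Omega}{4\pi}\,\frac{\beta\,N}{(-r^2)(M^2-m_h^2)}\;} \tag{2.7}$$

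where

$$d\mu_i=\frac{m_W^2\,dQ_i^2}{(Q_i^2+m_W^2)^2}\frac{d\phi_i}{2\pi},\qquad \sigma_0=\frac{3m_t^2m_W^4}{64\pi^5v^8}=5.38~{\rm fb}.$$

We use $m_t=172.5$, $m_W=80$, $m_h=125$ and $v=246.2$ GeV.

Equation (2.7) holds for all $\kappa$ and $\xi$ and throughout phase space. It does not depend on $\kappa\cos\xi$. By Eqs. (2.3) and (2.4), it is also independent of the vector and axial $Zt\bar t$ couplings.

### 2.3 A CP violating observable

The quantity $|\epsilon_i|$ is the tangent of half the neutrino scattering angle, about $10^{-2}$ at 10 TeV. Dropping only the $\epsilon_1\epsilon_2$ term in Eq. (2.5) gives

$$N=\mathbf p\times\bar{\mathbf p}+\rho\;\mathbf q_1\times\mathbf q_2,\qquad \rho=1+\frac{r^+}{z_1\sqrt s}-\frac{r^-}{z_2\sqrt s}. \tag{2.8}$$

The first term is observable, and it dominates. We therefore define

$$A_{t\bar t}=\frac{\sigma(\mathbf p\times\bar{\mathbf p}>0)-\sigma(\mathbf p\times\bar{\mathbf p}<0)}{\sigma}\equiv\frac{\tilde\kappa\,\sigma_{CP}}{\sigma}. \tag{2.9}$$

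This counts the sign of $\sin(\phi_{\bar t}-\phi_t)$ about the $\mu^-$ direction.

CP leaves the initial state unchanged and sends $\vec p\leftrightarrow-\vec{\bar p}$, so $A_{t\bar t}$ is CP odd. With a CP symmetric selection, it cannot be generated by CP conserving backgrounds or radiative corrections. Only Eq. (2.7) contributes to its numerator at tree level.

Since $N=0$ at $P_\perp=0$, the effect is absent in the effective $W$ approximation. At high energy it is the interference of the anomalous $W_LW_L$ amplitude with the SM $W_TW_L$ amplitude for tops of equal helicity. The former grows with $M$ and the latter does not fall [6].

## 3 Collider Analysis and Projected Sensitivity

We adopt the setup of Ref. [8], with cuts on the top momenta and flat efficiencies. For rapidities $|y_{t,\bar t}|<2.5$ and $m_{\nu\bar\nu}>150$ GeV, their Table 4 gives these SM cross sections:

| $\sqrt s$ | Luminosity $\mathcal L_{\rm int}$ | $t\bar t\nu\bar\nu$ | Including untagged $t\bar t\mu^+\mu^-$ |
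|---|---|---|---|
| 10 TeV | 10 ab$^{-1}$ | 9.68 fb | 28.33 fb |
| 14 TeV | 19.6 ab$^{-1}$ | 11.02 fb | 32.54 fb |

For the signal we impose the tighter pseudorapidity cut $|\eta_{t,\bar t}|<2.5$. The tabulated values are then upper bounds on our SM rate. No events were generated, and all integrals below were evaluated by hand.

### 3.1 The asymmetry within the acceptance

**Top angles.** Choose the $x$ axis along the transverse momentum $P_T$ of the pair, so that $N=-P_T(p_y+\rho\,q_{1y})$. Let $S=Q_1^2+Q_2^2$. In the pair rest frame,

$$-r^2=a+2\vec p\cdot\vec q_1,\qquad a=\frac{M^2+S}{2}-m_t^2,$$

$$R^2\equiv a^2-4|\vec p|^2|\vec q_1|^2=\Big(m_t^2+\frac S2\Big)^2-\frac{\beta^2}{4}(Q_1^2-Q_2^2)^2. \tag{3.1}$$

We expand in $q_{1y}$, holding $\rho\approx1$ fixed. The required integrals, with $R^2=a^2-b^2$, are

$$\int_0^\pi\frac{\sin^2\theta\,d\theta}{a+b\cos\theta}=\frac{\pi}{a+R},\qquad \int_0^\pi\frac{\sin^4\theta\,d\theta}{(a+b\cos\theta)^3}=\frac{3\pi}{2R(a+R)^2},$$

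together with the $a$ derivative of the first. They give

$$\int\frac{d\Omega}{4\pi}\,{\rm sgn}(\mathbf p\times\bar{\mathbf p})\frac{N}{-r^2}=\frac{P_T|\vec p|}{a+R}\left[1-\Big(2\rho-\frac{2|\vec p|^2}{a+R}\Big)\frac{q_{1y}^2}{R}+\dots\right]. \tag{3.2}$$

Since $R\le m_t^2+S/2$, the prefactor is at least $P_T\beta M/(M^2+2S)$. We use this smaller value and return to the bracket below.

**Recoil.** Averaging over $\phi_1-\phi_2$ gives

$$\langle P_T\rangle=c\,\sqrt{z_1Q_1^2+z_2Q_2^2},\qquad \frac{2\sqrt2}{\pi}\le c\le1.$$

We take $c=0.95$. By concavity and the symmetry $Q_1\leftrightarrow Q_2$, replacing the square root with $\sqrt S\,(\sqrt{z_1}+\sqrt{z_2})/2$ can only lower the integral.

Under $d\mu_1d\mu_2$, the variable $u=S/m_W^2$ has density

$$\mathcal P(u)=\frac{2u}{(1+u)(2+u)^2}+\frac{4\ln(1+u)}{(2+u)^3}.$$

The remaining recoil integral is

$$\int_0^\infty\frac{\mathcal P(u)\sqrt u\,du}{1+2um_W^2/M^2}\simeq\frac{2.55}{(1+2m_W/M)^2}. \tag{3.3}$$

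The right side is an interpolation good to 2%. At $M=507$, $836$, $1378$ GeV and $M\to\infty$, the trapezoid rule with unit steps in $\ln u$ gives 1.48, 1.82, 2.08 and 2.55. The interpolation gives 1.47, 1.80, 2.05 and 2.55.

**Acceptance.** We evaluate the acceptance and the $z_i$ at $P_T=0$. Let $Y$ be the pair rapidity, and let $\theta$ be the rest frame angle between the top and the $\mu^+$. Then $z_{1,2}=1-Me^{\pm Y}/\sqrt s$, and the cut is $|Y|<Y_0$, with

$$Y_0={\rm arsinh}\frac{\beta\sin\theta\,\sinh2.5}{\sqrt{1-\beta^2\cos^2\theta}}-{\rm artanh}(\beta|\cos\theta|).$$

Setting $w=2m_t/M$, we define

$$F(w)=\frac2\pi\int_0^\pi\frac{\sin^2\theta\,d\theta}{1+\beta^2-2\beta\cos\theta}\int_{|Y|<Y_0,\;z_i>0}dY\,z_1z_2\,\frac{\sqrt{z_1}+\sqrt{z_2}}2. \tag{3.4}$$

With $s\,dz_1dz_2=dM^2dY$, Eqs. (2.7) and (3.2)–(3.4) combine to

$$\sigma_{CP}^{(0)}=2.55\,c\,\sigma_0\frac{m_W}{m_t}\int_0^1\frac{(1-w^2)\,F(w)\,dw}{(1-0.131w^2)(1+0.464w)^2}\simeq6.05~{\rm fb}\int_0^1(1-w)F(w)\,dw. \tag{3.5}$$

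The last step lowers the kernel by about 0.01 at most.

Table 1 lists $F$, computed with the midpoint rule in $15^\circ$ steps after folding $\theta$ about $90^\circ$. As an example, take $w=0.5$ at 10 TeV. The six angular weights are 0.088, 0.170, 0.184, 0.188, 0.190 and 0.190. The corresponding $Y$ integrals are 0, 1.35, 2.10, 2.55, 2.82 and 3.00.

| $w$ | 0.1 | 0.3 | 0.5 | 0.7 | 0.9 | $\int(1-w)F\,dw$ |
|---|---|---|---|---|---|---|
| 10 TeV | 0.40 | 1.63 | 2.20 | 2.46 | 2.26 | 0.713 |
| 14 TeV | 0.73 | 1.96 | 2.42 | 2.62 | 2.35 | 0.852 |
| 10 TeV, weighted by ${\rm sgn}\cos\theta$ | 0.22 | 0.85 | 1.08 | 1.08 | 0.68 | 0.345 |

*Table 1: The function $F(w)$. The last row is used in Sec. 3.2.*

This gives $\sigma_{CP}^{(0)}=4.3$ fb at 10 TeV and 5.2 fb at 14 TeV.

**Corrections.** Two omitted effects reduce these values, and we estimate both.

The first is the bracket in Eq. (3.2). Because $q_{1y}=-q_{2y}$, this component cannot exceed the smaller $Q_i$, whose median is $0.64\,m_W$. Averaging over its azimuth gives a typical $q_{1y}^2/R\approx0.04$. The coefficient is about 1.5, so the reduction is about 6%.

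The second is that the $z_i$ depend on $M_T=(M^2+P_T^2)^{1/2}$ rather than on $M$. Table 2 shows that $M_T$ is larger by about 7%, which acts like lowering $\sqrt s$ by 7%. Table 1 gives $\sigma_{CP}\propto(\sqrt s)^{0.53}$, so the reduction is about 4%.

| $P_T$ [GeV] | 45 | 75 | 124 | 204 | 336 | $\ge554$ | Mean |
|---|---|---|---|---|---|---|---|
| Share of signal | 0.03 | 0.12 | 0.28 | 0.30 | 0.17 | 0.09 | |
| $M/M_T$ | 1.00 | 0.99 | 0.98 | 0.96 | 0.90 | 0.72 | 0.94 |
| Semileptonic dilution $\langle d\rangle$ | 0.41 | 0.60 | 0.76 | 0.85 | 0.90 | 0.92 | 0.80 |

*Table 2: The integrand of Eq. (3.3) at $M=690$ GeV, on the nodes $\ln u=-1,\dots,4$. The tails are included in the end bins. We set $P_T=0.94\sqrt S$, using the typical $\sqrt{z_i}$. The last row is defined in Sec. 3.2.*

After both corrections,

$$\sigma_{CP}\simeq3.9~{\rm fb}\ \ (10~{\rm TeV}),\qquad \sigma_{CP}\simeq4.6~{\rm fb}\ \ (14~{\rm TeV}). \tag{3.6}$$

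Near the SM point this means $A_{t\bar t}\simeq+0.4\,\tilde\kappa$. We assign an uncertainty of 20% to cover $c$, the two corrections and the dependence of the acceptance on $P_T$. This is an error estimate, not a rigorous bound.

**A check of the normalization.** The coefficient of $(\kappa\cos\xi-1)^2$ in the rate follows from Eq. (2.7) by the replacement

$$\frac{\tilde\kappa N}{-r^2}\to\frac{\beta^2M^2}{2(M^2-m_h^2)}.$$

The same treatment of the acceptance, on a finer $w$ grid, gives 17.5 fb at 10 TeV. With a cut on true rapidity it gives 19 fb.

Ref. [8] finds from MadGraph that the rate rises by $2\sigma$, or 0.114 fb, at ${\rm Re}\,C_{t\varphi}=-1.07$ and $1.68$. This implies a coefficient $0.114\times16.4^2/(1.07\times1.68)\approx17$ fb. Both of our values agree with it within the assigned uncertainty.

### 3.2 Event Reconstruction

Imperfect knowledge of ${\rm sgn}(\mathbf p\times\bar{\mathbf p})$ multiplies $\sigma_{CP}$ by a dilution factor $\mathcal D$.

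**Hadronic events.** Both top momenta are measured, but the charges need not be. Exchange of the $b$ quark sends the top preferentially along the $\mu^+$. We therefore label the candidate of smaller rapidity as the top. The resulting observable,

$${\rm sgn}\big[(\mathbf p\times\bar{\mathbf p})(y_{\bar t}-y_t)\big],$$

is still CP odd and requires no charge measurement.

At $P_T=0$, Table 1 gives $\mathcal D=0.345/0.713=0.48$. Recoil tilts the axis of the $b$ exchange peak, which costs a factor of about $M/M_T\approx0.94$. It also lowers the anisotropy $2|\vec p||\vec q_1|/a$ by 2–3%. We use $\mathcal D_{\rm had}=0.44$.

**Semileptonic events.** The lepton fixes the charges, but three neutrinos escape and the leptonic top cannot be fully reconstructed. A generic visible substitute for its momentum would bring in the CP odd polarization of Ref. [9], which could interfere with our signal. The following substitute is exactly independent of the top spin.

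In the top rest frame, with an on-shell $W$,

$$E_b=\frac{m_t^2-m_W^2}{2m_t},\qquad E_\ell=\frac{m_W^2+m_{b\ell}^2}{2m_t},\qquad \cos\theta_{b\ell}=1-\frac{m_{b\ell}^2}{2E_bE_\ell}.$$

All three are fixed by the measured mass $m_{b\ell}$. From the laboratory momenta we can therefore form the four-vector

$$\tilde p=\frac{p_b}{E_b}-\cos\theta_{b\ell}\,\frac{p_\ell}{E_\ell}. \tag{3.7}$$

In the top rest frame $\tilde p\propto(1,\lambda\hat n)$, where $\hat n$ is perpendicular to the lepton direction $\hat\ell$ and

$$\lambda=\cot\frac{\theta_{b\ell}}2=\frac{m_W}{m_t}\sqrt{\frac{1-x}{x}},\qquad x=\frac{m_{b\ell}^2}{m_t^2-m_W^2}.$$

For polarization $\vec s$, the decay distribution of a top (antitop) is [15]

$$d\Gamma\propto(1\pm\vec s\c\,\hat\ell\,)\,(1-x)\,\big[m_W^2+(m_t^2-m_W^2)x\big]\,dx,$$

with a flat measure over the orientations of the decay. Rotating the decay about $\hat n$ leaves $\tilde p$ fixed and averages $\hat\ell$ to zero. Hence $\hat n$ is isotropic for every $\vec s$, and Eq. (2.7) determines the signal completely.

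We use $\tilde p$ in place of the leptonic top momentum. Let $p_e$ be the true component of that momentum normal to the plane containing the beam and the hadronic top. The same component of $\tilde p$ is a positive multiple of

$$p_e+\lambda\sqrt{m_t^2+p_e^2}\,\cos\vartheta,$$

with $\cos\vartheta$ uniform on $[-1,1]$. The mean measured sign is therefore $d(p_e)$ times the true sign, where

$$d(p_e)=\left\langle\min\Big(1,\frac{|p_e|}{\lambda\sqrt{m_t^2+p_e^2}}\Big)\right\rangle_x. \tag{3.8}$$

At $|p_e|=40$, 80, 160 and 320 GeV this is 0.46, 0.71, 0.87 and 0.92.

For $P_T$ small compared with the top transverse momentum, $p_e=P_T\sin\psi$. Here $\psi$ is the azimuth of the recoil relative to the top, and the signal is weighted by $|\sin\psi|$. Averaging over $\psi$ gives the last row of Table 2, with mean 0.80. To allow for softer tops we use $\mathcal D_\ell=0.75$.

### 3.3 Sensitivity to the CP violating angle

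Ref. [8] takes a tagging efficiency of 0.81 per top, which gives an overall efficiency $K_{\rm had}=0.30$. The same tagging efficiency with $\ell=e,\mu$ gives

$$K_\ell=2(0.68)(0.215)(0.81)^2=0.19.$$

In channel $i$, the difference between positive and negative counts has mean $\mathcal L_{\rm int}K_i\mathcal D_i\sigma_{CP}\tilde\kappa$ and variance $\mathcal L_{\rm int}K_i\sigma$. Each channel contains more than $10^4$ events, so Gaussian statistics apply. Combining them,

$$\delta\tilde\kappa=\frac1{\sigma_{CP}}\sqrt{\frac{\sigma}{\mathcal L_{\rm int}K_{\rm eff}}},\qquad K_{\rm eff}=\sum_iK_i\mathcal D_i^2. \tag{3.9}$$

Table 3 gives the resulting bounds.

| Sample | $K_{\rm eff}$ | 10 TeV | 14 TeV |
|---|---|---|---|
| Hadronic, no charge measurement | 0.058 | $1.9^\circ\ (3.8^\circ)$ | $1.2^\circ\ (2.5^\circ)$ |
| Semileptonic | 0.107 | $1.4^\circ\ (2.8^\circ)$ | $0.90^\circ\ (1.8^\circ)$ |
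| **Both** | **0.165** | $\mathbf{1.1^\circ\ (2.3^\circ)}$ | $\mathbf{0.73^\circ\ (1.5^\circ)}$ |
| Both, if hadronic charges are correct 90% of the time | 0.30 | $0.84^\circ\ (1.7^\circ)$ | $0.54^\circ\ (1.1^\circ)$ |
| Both, with all untagged $t\bar t\mu^+\mu^-$ events included | 0.165 | $1.9^\circ\ (3.9^\circ)$ | $1.2^\circ\ (2.5^\circ)$ |

*Table 3: Projected $1\sigma$ ($2\sigma$) bounds on $|\xi|$ for $\kappa=1$. The last row treats the extra events as pure dilution and omits their own term linear in $\tilde\kappa$. The solution near $\xi=\pi$ is excluded by the rate.*

The closest comparison is with Ref. [8], which uses the same luminosity, SM cross sections and tagging efficiency. At 10 TeV its $2\sigma$ bound of $4.2^\circ$ becomes $2.3^\circ$. With untagged muon events included, its bound of $5.2^\circ$ becomes $3.9^\circ$. Adding our semileptonic sample to the rate analysis would improve the $4.2^\circ$ only to $3.7^\circ$. If we have overestimated $\sigma_{CP}$ by the full 20%, our bound is $2.8^\circ$.

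The asymmetry is also less exposed to systematic effects than the rate:

- The rate bound needs the normalization to 0.6%. A 2% systematic error weakens it to about $7.9^\circ$, while the asymmetry bound is essentially unchanged.
- A shift $C_{\varphi t}\approx0.05$ in the $Zt\bar t$ coupling changes the rate as much as $\xi=4.2^\circ$ does [8]. It does not affect $\sigma_{CP}$.
- The asymmetry bound scales as $\mathcal L_{\rm int}^{-1/2}$, and the rate bound as $\mathcal L_{\rm int}^{-1/4}$.

At 10 TeV, a phase $|\xi|\gtrsim5.7^\circ$ would give an expected $5\sigma$ asymmetry, with the same sign as $\xi$.

## 4 Conclusions

We derived the exact tree-level CP odd term in spin-summed $W$ fusion production of top pairs. It arises from the interference of Higgs exchange with $b$ exchange alone, and it appears as a signed acoplanarity of the two tops. It can be measured in hadronic events without charge identification. It can also be measured in semileptonic events without reconstructing the neutrino.

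At 10 TeV we project $|\xi|<1.1^\circ$ at $1\sigma$ and $2.3^\circ$ at $2\sigma$. These bounds are six to eight times tighter than those of Ref. [5] at the same energy, although that study includes cuts on the decay products and jet smearing, which we do not. The $2\sigma$ bound is almost twice as tight as that of Ref. [8]. The asymmetry also fixes the sign of $\xi$, which neither rate analysis can do.

Equations (2.7) and (3.8) are exact at leading order, while the projections rest on the approximations stated in Sec. 3. We have not included radiative corrections, reducible backgrounds, detector resolution or efficiencies that depend on the decay angles. Because the Higgs boson is virtual, converting the asymmetry into $\xi$ assumes SM $hWW$ and $Wtb$ couplings and no other CP odd operator. On-shell measurements such as those of Ref. [5] would still be needed to identify the source of a signal.
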